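\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\makeatletter
\let\c@equation=\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Incompressibility by counting]{Incompressibility of spun-normal surfaces \\ by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunfield and Garoufalidis showed that a vertex spun-normal surface with non-empty boundary is essential provided every tetrahedron contains one of its quadrilaterals. We give a short elementary proof. The complement of such a surface is a book of $I$-bundles, and each interior page gives a linear relation among the matching equations. At a vertex surface there is only one relation, and it forces the page to have Euler characteristic zero. An innermost disc argument finishes the proof.

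The same count proves their Dehn filling criterion in a stronger form: the capped-off surface is itself essential.
\end{abstract}

\maketitle

\section{Introduction}

Consider a properly embedded surface in a compact oriented 3-manifold $M$. If it is two-sided, we call it \emph{essential} when it has no compression or boundary compression and is not parallel into $\partial M$. A one-sided surface is essential when the frontier of its regular neighborhood is. Normal surface theory supplies many surfaces, but it is usually hard to tell which are essential. For spun-normal surfaces, Dunfield and Garoufalidis found a test that needs only linear algebra, and with it they exhibited alternating knots with non-integral boundary slopes. Our purpose is to give an elementary proof of their test \cite[Theorem~1.1]{DG}; the terms are defined in Section~\ref{sec-spun}.

\begin{theorem}\label{thm-main}
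Let $M$ be a compact oriented 3-manifold bounded by a torus, with an ideal triangulation $\T$. A vertex spun-normal surface $S$ in $\T$ is essential if it has non-trivial boundary and every tetrahedron contains a quadrilateral of $S$.
\end{theorem}

The original proof has three stages. Following Kabaya \cite{Ka}, one first realizes $S$ at an ideal point of the variety of solutions to the gluing equations. Culler--Shalen theory \cite{CS} then shows that $S$ cannot be compressed away. Lastly, a hypothetical compression of $S$ is normalized, with $S$ as a barrier, and spun again to reach a contradiction. The closest later work is that of Kang and Rubinstein \cite{KR}, who give a simpler proof of a criterion that implies Theorem~\ref{thm-main} and also applies to closed manifolds. Only the abstract and opening lines of \cite{KR} were available to the author, so we cannot compare the two arguments step by step or exclude an overlap.

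The proof below looks only at the complement of $S$. It uses no algebraic geometry, actions on trees, normalization, barriers or sweepouts, and it does not assume that $M$ is irreducible. Beyond the basic description of spun-normal surfaces, it needs one Euler characteristic count, one innermost disc argument, and the fact that a square matrix and its transpose have the same rank.

\subsection{Books of $I$-bundles}

Because each tetrahedron has a quadrilateral, cutting along $S$ leaves an $I$-bundle together with some solid tori. The only possible source of a compression is a disc in the base of the $I$-bundle. Our main observation is that such a disc would give one relation too many among the matching equations (Lemma~\ref{lem-count}). The simplest case is a tube of quadrilaterals around an edge, which makes the equation of that edge vanish; Segerman's observation of this is recorded in \cite[Section~9]{DG}.

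The other ingredients are well known. The $I$-bundle goes back to Kneser and is the parallelity bundle of Lackenby \cite{La}. The solid tori are the cycles of truncated prisms of Jaco and Rubinstein \cite{JR}. Books of $I$-bundles are standard objects \cite{ACS}, and Lemma~\ref{lem-book} is a standard kind of statement about them. Our count is in the spirit of the Euler characteristic formulas for angle structures \cite{LT}. A criterion of Dunfield, stated in \cite[Theorem~20]{Ti2}, deduces incompressibility from a semi-angle structure that vanishes on the quadrilaterals of $S$; no such structure is needed here.

\subsection{Dehn filling}

The second criterion of \cite{DG}, which they apply to the Slope Conjecture, yields to the same method.

\begin{theorem}\label{thm-fill}
Let $\T$ be an ideal triangulation of a compact connected oriented 3-manifold $W$ bounded by tori $T_0,\dots,T_b$. Let $S$ be a spun-normal surface with a quadrilateral in each tetrahedron and with non-empty boundary of slope $\gamma_k$ on every $T_k$. If $S$ is a vertex surface of the relative normal surface space for $\gamma_1,\dots,\gamma_b$, then capping off $S$ with meridian discs gives an essential surface in the Dehn filling $W(\,\cdot\,,\gamma_1,\dots,\gamma_b)$.
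\end{theorem}

The conclusion in \cite{DG} is that \emph{some} essential surface in the filled manifold has slope $\gamma_0$.

\subsection{Outline of contents}

Section~\ref{sec-spun} recalls spun-normal surfaces, and Section~\ref{sec-book} describes their complements. Theorem~\ref{thm-main} is proved in Section~\ref{sec-proof}. Section~\ref{sec-fill}, which is not needed for that proof, treats Dehn filling.

\section{Spun-normal surfaces}\label{sec-spun}

This section contains only standard material; see \cite{Ti1} or \cite[Section~2]{DG}. Let $M$ be a compact connected oriented 3-manifold bounded by one or more tori, and let $\T$ be an ideal triangulation with $n$ tetrahedra. The dual spine has $n$ vertices, $2n$ edges and Euler characteristic $\chi(M)=0$. Hence $\T$ has exactly $n$ edges.

A \emph{spun-normal surface} meets each tetrahedron in finitely many parallel quadrilaterals (\emph{quads}) and an infinite stack of triangles at each corner. Its \emph{$Q$-coordinates} count the quads of each type. They satisfy the \emph{$Q$-matching equations}, one for each edge of $\T$, whose non-negative solutions form a cone. A \emph{vertex surface} is one whose coordinates are the primitive integer vector on an extreme ray of this cone.

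From now on, $S$ has a quad in every tetrahedron and non-trivial boundary at every cusp. Label the vertices of each tetrahedron $\Delta$ by $0,1,2,3$, compatibly with the orientation, so that the quads miss the edges $01$ and $23$. Give the edges of $\Delta$ the \emph{signs}
\[
+1 \text{ on } 02 \text{ and } 13, \qquad -1 \text{ on } 03 \text{ and } 12, \qquad 0 \text{ on } 01 \text{ and } 23.
\]
Let $A$ be the $n\times n$ matrix whose entry $A_{e,\Delta}$ is the sum of the signs of those edges of $\Delta$ that are identified with $e$. For vectors $y\in\R^n$ supported on the quad types of $S$, the matching equations read $Ay=0$.

Call a real function $w$ on the edges of $\T$ \emph{balanced} if $w^{T}A=0$. Writing $w_\Delta(ij)$ for its value on the edge $ij$ of $\Delta$, this says
\begin{equation}\label{eq-bal}
w_\Delta(02)+w_\Delta(13)=w_\Delta(03)+w_\Delta(12) \quad\text{for every } \Delta.
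\end{equation}
Constant functions are balanced. As $A$ is square, the space of balanced functions has the same dimension as $\ker A$.

\subsection{Ends of spun-normal surfaces}\label{sec-ends}

Far out in a cusp, $S$ consists of triangles. Lift them to the universal cover of the cusp, and number each stack by consecutive integers. By the matching equations, the numberings can be chosen to agree across faces. The deck group then shifts the numbers by a homomorphism $\Z^2\to\Z$, which is non-zero because $S$ has non-trivial boundary. So for some integer $m>0$, a neighborhood of the cusp has the form
\[
\{(u,v,z)\in\R^3 : z\ge mu\}\ \big/\ \langle (1,0,m),\,(0,1,0)\rangle,
\]
where the edges and faces of $\T$ are vertical and $S$ is the image of the planes $z\in\Z$. We identify $M$ with the complement of the interiors of these neighborhoods. This makes $S$ a compact properly embedded surface, whose boundary curves are essential in $\partial M$.

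\section{Books of $I$-bundles}\label{sec-book}

For us, a \emph{book} is a compact oriented 3-manifold $X=\cP\cup\cB$, where
\begin{enumerate}
\item $\cP$ is an $I$-bundle over a compact surface $F$, whose components are the \emph{pages};
\item $\cB$, the \emph{binding}, is a bundle over a union of circles with fiber a hexagon;
\item $\cV=\cP\cap\cB$ is a union of vertical boundary annuli of $\cP$, and is swept out in $\cB$ by three alternate sides of the hexagon.
\end{enumerate}
Let $\cC$ be the union of the other vertical boundary annuli of $\cP$. The closure $\Sigma$ of $\partial X\setminus\cC$ is the \emph{horizontal boundary}. We say that a page meets $\cB$ or $\cC$ if the $I$-bundle over it does. A page that misses $\cC$ is \emph{interior}.

\subsection{Cutting along the surface}\label{sec-cut}

Suppose $S$ is two-sided. We show that $M$ cut open along $S$ is a book, with $\Sigma$ the two copies of $S$ and $\cC$ the annuli coming from $\partial M$.

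We work first with the untruncated triangulation. The surface cuts each edge into \emph{segments}, and each face into \emph{rectangles} and one \emph{hexagon}. It cuts each tetrahedron into \emph{blocks}, which lie between consecutive parallel normal discs, and two \emph{wedges}. One wedge contains a segment of $01$. Its boundary consists of a quad, two triangles, the hexagons in the faces $012$ and $013$, and two rectangles. One of these rectangles joins $02$ to $03$, and the other joins $12$ to $13$. The second wedge is similar, with $01$ and $23$ exchanged.

Segments, rectangles and blocks are products with $I$, in compatible ways. Thickening the segments and rectangles therefore gives, together with the blocks, an $I$-bundle $\cP$ over a surface $F$. This surface has a 0-handle for each segment, a 1-handle for each rectangle and a 2-handle for each block.

What remains of the wedge at $01$ is a hexagonal prism. Its two ends lie in the two hexagons, and its six sides run, in cyclic order, along
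\[
\text{a triangle,\ the segment of $01$,\ a triangle,\ a rectangle,\ the quad,\ a rectangle.}
\]
So the sides lie alternately on $S$ and on the vertical boundary of $\cP$. The same holds for the wedge at $23$. Every hexagon has a wedge on both sides, so the prisms are glued end to end in cycles. They form the binding $\cB$.

It remains to truncate. In the model of Section~\ref{sec-ends}, each end of $\cP$ is a slab $j\le z\le j+1$, fibered by vertical intervals, which $\partial M$ crosses in the annulus $u=z/m$. A shear of the slab makes this annulus vertical. Thus truncation just cuts the annular ends off $F$, and we have a book. Its interior pages are the components of the untruncated $F$ with finitely many handles.

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

The proof rests on two lemmas, one combinatorial and one topological.

\begin{lemma}\label{lem-count}
Let $R$ be an interior page of the book in Section~\ref{sec-cut}, and let $w(e)$ be the number of segments of the edge $e$ that belong to $R$. Then $w$ is balanced, and
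\begin{equation}\label{eq-chi}
\chi(R)=\sum_e w(e)-\frac12\sum_\Delta\big(w_\Delta(02)+w_\Delta(13)\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem-book}
Let $S$ be a connected two-sided surface in a compact oriented 3-manifold bounded by a torus, with $\partial S$ a non-empty union of essential curves. Suppose that cutting along $S$ gives a book whose horizontal boundary is the two copies of $S$. If no page that meets the binding is a disc, then $S$ is essential.
\end{lemma}

We first deduce the theorem, and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $x\in\ker A$ be the coordinate vector of $S$. All its entries are positive, so for any $y\in\ker A$ the vectors $x\pm\epsilon y$ are non-negative solutions when $\epsilon$ is small. Since $x$ spans an extreme ray, $y$ is a multiple of $x$. Thus $\ker A$ is a line, and so \emph{every balanced function is constant}.

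The coordinates of each component of $S$ also lie on this line. As $x$ is primitive, only one component has quads. Any other component would be a vertex-linking torus, and would separate those quads from the ends of $S$. So $S$ is connected. If it is one-sided, replace it by its double, which is connected and two-sided and has the same matrix $A$.

Now cut along $S$. For an interior page $R$, the function $w$ of Lemma~\ref{lem-count} is a constant $c$, and so
\[
\chi(R)=nc-\tfrac12\, n\cdot 2c=0.
\]
Any other page that meets the binding also meets $\cC$, and so has at least two boundary circles. Hence no page that meets the binding is a disc, and Lemma~\ref{lem-book} shows that $S$ is essential.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-count}]
In a tetrahedron $\Delta$, taken before its faces are glued, let $t$, $q$ and $r$ be the numbers of triangular blocks, quadrilateral blocks and rectangles of wedges that belong to $R$. Each segment of sign $\pm1$ lies in exactly one object of these three kinds, and so does each rectangle in $\partial\Delta$. The objects contain the following:
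\[
\begin{array}{l|ccc}
 & \text{segments of sign $+1$} & \text{segments of sign $-1$} & \text{rectangles}\\ \hline
\text{triangular block} & 1&1&3\\
\text{quadrilateral block} & 2&2&4\\
\text{rectangle of a wedge} & 1&1&1
\end{array}
\]
By the first two columns, both sides of \eqref{eq-bal} equal $t+2q+r$, so $w$ is balanced. Each rectangle is seen from two sides, so counting the handles of $R$ gives
\begin{align*}
\chi(R)&=\sum_e w(e)-\frac12\sum_\Delta(3t+4q+r)+\sum_\Delta(t+q)\\
&=\sum_e w(e)-\frac12\sum_\Delta(t+2q+r),
\end{align*}
which is \eqref{eq-chi}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-book}]
Call a properly embedded disc in the book \emph{bad} if its boundary either is an essential curve in $\Sigma$ or meets $\cC$ in a single spanning arc. A compressing disc for $S$ is bad. A boundary-compressing disc is bad if its arc in $\cC$ is spanning, and otherwise it slides off $\cC$ to become a compressing disc. If $S$ is boundary-parallel, it is an annulus, and a meridian disc of the region of parallelism is bad. So it suffices to show that there are no bad discs.

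Let $Y$ be a component of $\cP$ or of $\cB$. Its universal cover is $\widetilde R\times I$ for a page $R$, or else $(\text{hexagon})\times\R$. From this we read off two facts.
\begin{itemize}
\item[(i)] Each component of $\Sigma\cap Y$ or $\cV\cap Y$ is $\pi_1$-injective in $Y$. For $\cV$, this uses that a page meeting the binding is not a disc.
\item[(ii)] No spanning arc of $\cV$ or $\cC$ is homotopic in $Y$, rel endpoints, into $\Sigma\cap Y$. Indeed, a lift of the arc joins different components of the preimage of $\Sigma\cap Y$.
\end{itemize}
In particular, no such $Y$ contains a bad disc.

Suppose there is a bad disc $D$. Take it transverse to $\cV$, with $D\cap\cV$ having as few components as possible; this intersection is non-empty. If it contains a circle, let $\alpha$ be one that is innermost in $D$. Otherwise there are at least two outermost subdiscs of $D$, and we let $\alpha$ be the arc cutting off one that misses $\cC$. In both cases the subdisc cut off by $\alpha$ lies in a single $Y$. By (i) or (ii), $\alpha$ is a trivial circle or a non-spanning arc of $\cV$, and so it cuts a disc off $\cV$.

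Among the discs cut off $\cV$ by components of $D\cap\cV$, choose an innermost one, and surger $D$ along it. Surgery at a circle gives a disc with the same boundary as $D$. Surgery at an arc gives two discs, and $\partial D$ is a band sum of their boundaries in $\Sigma$, so one of them is bad. Either way we get a bad disc that meets $\cV$ in fewer components, a contradiction.
\end{proof}

\section{Dehn filling}\label{sec-fill}

Now let $W$, $\T$ and $S$ be as in Theorem~\ref{thm-fill}. Each torus $T_k$ is triangulated by the corners of the tetrahedra. Each angle of one of these triangles lies on an edge of a tetrahedron and inherits its sign, and the three signs in a triangle sum to zero.

Let $c$ be an oriented curve in $T_k$ in general position, and let $y\in\ker A$. For each arc of $c$ in a triangle, multiply the sum of the signs to its left by the entry $y_\Delta$ of the tetrahedron containing it. Let $\nu_c(y)$ be the total. Moving $c$ across an end of an edge $e$ changes this by $\pm(Ay)_e=0$, and $\nu_c(y)$ depends only on the homology class of $c$. When $y$ comes from a spun-normal surface, $\nu_c(y)$ is, up to sign, the intersection number of $c$ with the boundary of that surface \cite[Section~3]{Ti1}. The \emph{relative normal surface space} \cite[Section~7]{DG} is the cone of non-negative solutions for which these intersection numbers with $\gamma_1,\dots,\gamma_b$ vanish. On the quad types of $S$, it is cut out of $\ker A$ by $\nu_{\gamma_1}=\dots=\nu_{\gamma_b}=0$ and non-negativity.

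\begin{proof}[Proof of Theorem~\ref{thm-fill}]
As in the proof of Theorem~\ref{thm-main}, the common kernel of $\nu_{\gamma_1},\dots,\nu_{\gamma_b}$ in $\ker A$ is a line, and we may assume that $S$ is connected and two-sided.

Let $\ell_k(e)$ be the number of ends of $e$ at $T_k$. Each $\ell_k$ is balanced, since both sides of \eqref{eq-bal} count the corners of $\Delta$ at $T_k$. These functions are linearly independent (compare \cite{NZ}). Indeed, if $\sum a_k\ell_k=0$, then $a_i+a_j=0$ whenever an edge joins $T_i$ to $T_j$, and going around the three edges of a face at $T_i$ gives $a_i=0$. Hence $\dim\ker A\ge b+1$. Since $b$ equations cut $\ker A$ down to a line, equality holds. It follows that
\begin{itemize}
\item[(a)] $\ell_0,\dots,\ell_b$ span the balanced functions, and
\item[(b)] $\nu_{\gamma_1},\dots,\nu_{\gamma_b}$ are linearly independent on $\ker A$.
\end{itemize}

Cut $W$ along $S$. For $w=\ell_k$, the right side of \eqref{eq-chi} is the number of vertices of $T_k$ minus half the number of its triangles, which is $\chi(T_k)=0$. By (a) and Lemma~\ref{lem-count}, every interior page has Euler characteristic zero.

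Next we show that every other page reaches $T_0$. Let $R$ be a page that, before truncation, has no end at $T_0$ and has $m_k$ ends at $T_k$ for $k\geq 1$. Each end is an annulus triangulated by segments, rectangles and triangular blocks. Cut it off along a core curve in general position, oriented so that the retained part lies to the left in the projection to $T_k$. In the model of Section~\ref{sec-ends}, all ends at $T_k$ run off in the direction $u\to-\infty$. So their core curves all project to the class of $\gamma_k$ with the same orientation.

Fix $y\in\ker A$. Add up $y_\Delta$ times the sign, over all occurrences of the retained segments of $R$ in the tetrahedra $\Delta$. A segment of $e$ contributes $(Ay)_e=0$, so the total is zero. Now group the terms by blocks and rectangles of wedges instead. By the table in the proof of Lemma~\ref{lem-count}, each of these contributes zero, except for the triangular blocks crossed by the core curves. Since the three signs in a triangle sum to zero, such a block contributes, for each arc crossing it, $y_\Delta$ times the sum of the signs to the left of that arc. Thus $\sum_{k\ge1} m_k\,\nu_{\gamma_k}(y)=0$ for all $y\in\ker A$. By (b), every $m_k$ is zero, and so $R$ is interior.

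Finally, let $\widehat S$ be the capped-off surface. Its meridian discs cut the filling solid tori into copies of $D^2\times I$, attached along the annuli of $\cC$ on $T_1,\dots,T_b$. So the filled manifold cut along $\widehat S$ is a book with the same binding, whose pages are the old ones with their boundary circles on $T_1,\dots,T_b$ capped off. A page that meets the binding either is an old interior page, with Euler characteristic zero, or has a second boundary circle on $T_0$. In neither case is it a disc, so Lemma~\ref{lem-book} shows that $\widehat S$ is essential.
\end{proof}

\begin{remark}
The bound $\dim\ker A\ge b+1$ holds for any choice of quad types. So when there are two or more cusps, no vertex surface of the full solution cone has a quad in every tetrahedron. Nothing is lost, therefore, by stating Theorem~\ref{thm-main} for one cusp.
\end{remark}

\end{document}
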